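\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{marvosym}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hash}{\mathcal{H}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\polyI}{|I|^{O(1)}}
\newcommand{\find}{\mathsf{find}}
\newcommand{\solve}{\mathsf{solve}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A Polynomial-Space Algorithm for Binary Integer Programs\\ and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Integer linear programs (ILPs) with $m$ rows and coefficients bounded by $\Delta$ are usually solved by dynamic programs with exponentially large tables. Rohwedder and W\k{e}grzycki asked whether binary ILPs can be solved in polynomial space and in a time close to the bound $(m\Delta)^{O(m^2)}$ of Eisenbrand and Weismantel. The known bound in polynomial space was $(m\Delta)^{O(m^3\log(m\Delta))}$. We answer the question with a deterministic polynomial-space algorithm that runs in time $(m\Delta)^{O(m^2+m\log\log\Delta)}\polyI$ for arbitrary linear objectives. It starts from the fact that a small part of an optimal solution is determined by a small right-hand side. We show that a suitable small part predicts most of the remaining solution. This yields a recursion that is exponentially shallower than Savitch's.

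We also apply the method to (i) knapsack, (ii) ILPs without upper bounds and (iii) weighted set multicover. For (i), with largest weight $w$, the time in polynomial space drops from $w^{O(\log w)}$ to $w^{O(\log\log w)}$. For (ii), the exponent of $m\Delta$ drops from $O(m\log(m\log\Delta))$ to $O(m\log\log(m\log\Delta))$, and to $O(m)$ for feasibility. For (iii), we obtain time $2^{O(m^2\log m)}$ on $m$ elements. A pseudo-polynomial algorithm for knapsack in polynomial space remains open.
\end{abstract}

\section{Introduction}

Dynamic programming pays for its speed with memory. The textbook algorithm for knapsack~\cite{Bellman} stores one value for each capacity, so its table can be exponentially larger than the input. The same is true of its generalization to integer linear programs (ILPs) with few rows,
\[
\min\{c^Tx \mid Ax=b,\ x\in\Z_{\ge0}^n\},
\]
where $A\in\Z^{m\times n}$, the right-hand side (RHS) is $b\in\Z^m$, and $c\in\Z^n$. Let $\Delta\ge2$ bound the absolute values in $A$, and let $|I|$ be the binary encoding length of the instance. Such ILPs can be solved in time $(m\Delta)^{O(m)}\polyI$, with tables of comparable size~\cite{EW,JR}. Rohwedder and W\k{e}grzycki~\cite{RW} showed that polynomial space suffices if the exponent may grow by a factor $O(\log(m\log\Delta))$. Their algorithm relies on the existence of an optimal solution with small support.

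\paragraph*{Binary ILP}
Our main subject is the program
\begin{equation}\label{eq:bin}
\min\{c^Tx \mid Ax=b,\ x\in\{0,1\}^n\}.\tag{$\clubsuit$}
\end{equation}
Its solutions can have any support size. Eisenbrand and Weismantel~\cite{EW} solve \eqref{eq:bin} in time $(m\Delta)^{O(m^2)}\polyI$ and exponential space. Savitch's recursion~\cite{Savitch} reduces the space to a polynomial, but raises the time to $(m\Delta)^{O(m^3\log(m\Delta))}\polyI$. In the conclusion of~\cite{RW}, Rohwedder and W\k{e}grzycki leave open whether one can come close to the exponent $O(m^2)$ in polynomial space.

The difficulty lies in the objective. Algebraic methods~\cite{LN} handle feasibility in polynomial space, but their running time grows polynomially with $\|c\|_\infty$, which can be exponential in $|I|$.

\paragraph*{Our contribution}
We answer this question. All algorithms in this paper are deterministic.

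\begin{theorem}\label{thm:bin}
The binary ILP \eqref{eq:bin} can be solved in polynomial space and time
\[
(m\Delta)^{O(m^2+m\log\log\min\{n,\Delta\})}\polyI .
\]
\end{theorem}

The exponent is $O(m^2)$ whenever $\Delta\le 2^{2^{O(m)}}$. In that range, the bound of Eisenbrand and Weismantel is attained in polynomial space.

Our recursion resembles the algorithm of Jansen, Kahler, Pirotton and Tutas~\cite{JKPT} for combinatorial $n$-fold ILPs. At each level, they split a small part off the solution and halve the rest. The RHS of the small part lies in a small box, so they can solve the small sub-problem for every RHS in that box without knowing the solution. We also enumerate such a box, and put the small part to a second use: we \emph{predict the rest of the solution} from it. Roughly speaking, one level then replaces the size $k$ of the unknown solution by $k^{7/8}$, where halving gives $k/2$. In polynomial space each level multiplies the running time, so the number of levels is what matters.

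The method also improves the main theorem of~\cite{RW}.

\begin{theorem}\label{thm:unb}
The ILP $\min\{c^Tx\mid Ax=b,\ x\in\Z^n_{\ge0}\}$ can be solved in polynomial space within each of the following running times:
\begin{enumerate}
\item[(i)] $(m\Delta)^{O(m\log\log(m\log\Delta))}\polyI$;
\item[(ii)] $(m\Delta)^{O(m)}(1+\|c\|_\infty)^{O(1)}\polyI$.
\end{enumerate}
\end{theorem}

Rohwedder and W\k{e}grzycki also ask whether their extra factor $O(\log(m\log\Delta))$ in the exponent can be avoided. Part (ii) avoids it for feasibility and for costs given in unary. For arbitrary costs we fall short of this: part (i) replaces the factor by its logarithm, but does not remove it.

Two applications follow. The problems are defined in Section~\ref{sec:app}.

\begin{corollary}\label{cor:knap}
Consider $n$ item types with weights at most $w$, where $w\ge2$. In polynomial space, and up to a factor $\polyI$, one can solve
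\begin{itemize}
\item \textsc{0-1 Knapsack} in time $w^{O(\log\log\min\{n,w\})}$,
\item \textsc{Bounded Knapsack} in time $w^{O(\log\log w)}$,
\item \textsc{Unbounded Knapsack} in time $w^{O(\log\log\log w)}$.
\end{itemize}
\end{corollary}

For arbitrary profits, the best previous exponents we know of are $O(\log\min\{n,w\})$ and $O(\log w)$ for the first two variants, from Savitch's recursion with proximity, and $O(\log\log w)$ for the third~\cite{RW}. Each exponent is thus replaced by its logarithm.

\begin{corollary}\label{cor:cover}
\textsc{Weighted Set Multicover} on $m\ge2$ elements can be solved in polynomial space and time $2^{O(m^2\log m)}\polyI$.
\end{corollary}

\subsection{Related Work}

Papadimitriou~\cite{Papa} showed that ILPs with a fixed number of rows can be solved in pseudo-polynomial time. His bound was improved by Eisenbrand and Weismantel~\cite{EW} and by Jansen and Rohwedder~\cite{JR}. For variables with upper bounds, recent preprints of Chen, Mao and Zhang~\cite{CMZ1,CMZ2} make the exponent of $\Delta$ linear in $m$. We know of no polynomial-space version of those algorithms, and Theorem~\ref{thm:bin} does not match their running time.

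Lokshtanov and Nederlof~\cite{LN} solve \textsc{Subset Sum} in pseudo-polynomial time and polynomial space. See~\cite{Bringmann,JVW,Kane} for related and later results. Their method covers knapsack when the running time may be pseudo-polynomial in both weights and profits. Whether a dependence on the weights alone suffices is open, even for the unbounded variant~\cite{RW}.

We use several known ideas. The pigeonhole bound on the support is due to Eisenbrand and Shmonin~\cite{ES}. The fact that parts of a lexicographically minimal optimum are again optimal is used in~\cite{DMZ,RW}. Jansen, Ohnesorge and Schumacher~\cite{JOS} show that such an optimum has only $O(m)$ large coordinates, and they truncate these. We do the same in Section~\ref{sec:domains}.

Lemma~\ref{lem:container} is a fingerprint argument in the tradition of Kleitman and Winston~\cite{KW}. Closely related container and frequency lemmas were recently used to sparsify set cover, set packing and Hamiltonicity~\cite{Canon,CMZ3,KKN}, and we do not claim the lemma as new. Lemma~\ref{lem:predict} adapts the reconstruction argument of Nisan and Wigderson~\cite{NW}, as used for extractors by Trevisan~\cite{Trevisan} and for decoding by Ta-Shma and Zuckerman~\cite{TZ}. It uses the weak designs of Raz, Reingold and Vadhan~\cite{RRV} and the mistake bound for majority voting~\cite{Littlestone}. What we add is the use of these tools as recursive self-reductions for integer programs, in which the solver for smaller solutions supplies the votes.

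\section{Overview}

We view a binary solution as a set of items. Call an algorithm a $k$-solver if it finds the optimum whenever the optimum has at most $k$ items. By proximity, it suffices to construct such a solver for $k=(m\Delta)^{O(m)}$.

Suppose that we have a solver for some $k'$ much smaller than $k$. Take a sample of the items and run this solver on it once for every small RHS. The outputs form a short list, and the restriction of the optimum to the sample is usually on it. Now reveal the optimum on the sample piece by piece, and predict each piece by a majority vote among the list members that are still consistent. Each wrong prediction removes half of the voters, so few predictions are wrong.

We arrange the samples so that one small part of the optimum enables a prediction for every item. That part is determined by its RHS, which we enumerate. The errors of the prediction form the optimum of another instance, and there are at most $k'$ of them. One more call to the smaller solver corrects them. Lists are regenerated whenever they are needed, and only the prediction is stored.

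This works until $k=O(m\log(m\Delta))$. From there on, we use a second recursion of the same shape, which shrinks the set of candidate items. Section~\ref{sec:structure} proves the structural lemmas behind both recursions. Sections~\ref{sec:small} and~\ref{sec:binary} turn them into algorithms and prove Theorem~\ref{thm:bin}. Section~\ref{sec:domains} proves Theorem~\ref{thm:unb}, and Section~\ref{sec:app} treats the applications. Statements marked (\Rightscissors) have their full proofs in the appendix.

\subsection{Preliminaries}

We write $[k]=\{1,\dots,k\}$ and $\sd$ for the symmetric difference. Logarithms have base two. Inside $O(\cdot)$, every iterated logarithm is read as at least $1$. Polynomial space means $\polyI$ bits.

An instance of the \emph{item problem} consists of a set $E$ of at most $n$ items, where $n\ge2$, and a RHS $b\in\Z^m$. Item $e$ has a vector $a_e\in\Z^m$ with $\|a_e\|_\infty\le\Delta$ and a cost $c_e\in\Z$. For $Y\subseteq E$, let $a(Y)$ and $c(Y)$ be the sums over $Y$. For $T\subseteq E$, let $\opt(T,b)$ be the cheapest $Y\subseteq T$ with $a(Y)=b$, if there is one.

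We assume that the costs are \emph{generic}, meaning that different sets have different costs. To achieve this, number the items from $1$ and replace $c_e$ by $2^nc_e+2^{e-1}$. The new optimum is optimal for the old costs.

To \emph{flip} an instance at $H\subseteq E$, negate $a_e$ and $c_e$ for all $e\in H$ and replace $b$ by $b-a(H)$. Then $Y$ solves the flipped instance if and only if $Y\sd H$ solves the original one, and the two costs differ by the constant $c(H)$. Hence costs stay generic, and an optimum $X$ becomes $X\sd H$.

The sum of at most $k$ item vectors lies in the box $B_k:=\{-k\Delta,\dots,k\Delta\}^m$. We set
\[
L_k:=\log|B_k|=m\log(2k\Delta+1),\qquad \lambda:=m\log(2m\Delta).
\]
A \emph{$k$-solver} is a deterministic algorithm that returns either $\bot$ or a set $Y\subseteq E$ with $a(Y)=b$. It must return $\opt(E,b)$ whenever this set exists and has at most $k$ items.

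\paragraph*{Parts of an Optimal Solution}

\begin{lemma}\label{lem:exchange}
If $X=\opt(E,b)$ and $T\subseteq E$, then $X\cap T=\opt(T,a(X\cap T))$.
\end{lemma}
\begin{proof}
A cheaper $Y\subseteq T$ with the same sum would give the cheaper solution $(X\setminus T)\cup Y$.
\end{proof}

Call $X\subseteq E$ \emph{hereditary} if $Y=\opt(E,a(Y))$ for every $Y\subseteq X$. An optimum need not be hereditary, because a cheaper replacement for $Y$ may use items of $X\setminus Y$. We say that $X$ \emph{fits} an integer box $B$ if $a(Y)\in B$ for every $Y\subseteq X$. Both properties pass to subsets. The next lemma is the argument of~\cite{ES}.

\begin{lemma}\label{lem:support}
A hereditary set $X$ has at most $2m\log(6m\Delta)$ items. If it fits $B$, then $|X|\le\log|B|$.
\end{lemma}
\begin{proof}
Let $g=|X|\ge1$. The $2^g$ subsets of $X$ have distinct sums, which proves the second claim. These sums lie in $B_g$. Since $\log z\le z/2+1$ for $z>0$, we get
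\[
g\le m\log(3g\Delta)=m\log(3m\Delta)+m\log(g/m)\le m\log(6m\Delta)+g/2.\qedhere
\]
\end{proof}

\paragraph*{Cited Results}
We use four results as black boxes.
\begin{enumerate}
\item[(F1)] \emph{Proximity}~\cite{EW}. Suppose that $\min\{c^Tx\mid Ax=b,\ 0\le x\le u,\ x\in\Z^n\}$ is feasible, where $u\in\Z^n_{\ge0}$. Every optimal vertex of its LP relaxation is within $\ell_1$-distance $m(2m\Delta+1)^m$ of an optimal integer solution.
\item[(F2)] \emph{Perfect hashing}~\cite{SS}; see also~\cite{AYZ}. For $k\le n$, there is a family of maps $[n]\to[k]$ such that every set of at most $k$ elements is mapped injectively by some member. Each member is specified by $O(k+\log\log n)$ bits and can be evaluated from them in polynomial time.
\item[(F3)] \emph{Few variables}~\cite{FT,Kannan}. An ILP with $p$ variables can be solved in time $p^{O(p)}\polyI$ and polynomial space.
\item[(F4)] \emph{Subset sum}~\cite{LN}. Whether some of $n$ given non-negative integers, each at most $t$, sum to $t$ can be decided in time $(nt)^{O(1)}$ and space $(n+\log t)^{O(1)}$.
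\end{enumerate}
A vertex in (F1) has at most $m$ fractional coordinates. After rounding it down, its distance from an optimal integer solution is therefore at most
\[
k_{\mathrm{prox}}:=m(2m\Delta+1)^m+m=(m\Delta)^{O(m)}.
\]

\section{Polynomial-Space Algorithm}

\subsection{Structure of Partial Solutions}\label{sec:structure}

Both lemmas of this section concern an unknown set $X$ whose small parts appear in short lists. They show that a single small part then carries much of the information about $X$.

\paragraph*{Confining a Solution}
Let $\F$ be a family of at most $2^L$ subsets of a set $U$, each of size at most $\gamma$, where $\gamma\ge1$ is an integer. Let $d(P)$ be the number of members of $\F$ that contain $P$. Define
\begin{equation}\label{eq:container}
Q:=2^{L/\gamma+1},\qquad U_P:=\{e\in U\mid d(P\cup\{e\})\ge d(P)/Q\}.
\end{equation}

\begin{lemma}\label{lem:container}
For every $P\in\F$ we have $|U_P|\le 2\gamma\cdot2^{L/\gamma}$. If $X\subseteq U$ and $\F$ contains all subsets of $X$ of size at most $\gamma$, then $X\subseteq U_P$ for some $P\in\F$.
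\end{lemma}
\begin{proof}
For $P\in\F$ we have $d(P)\ge1$ and $\sum_{e\in U}d(P\cup\{e\})\le\gamma\,d(P)$. Hence $|U_P|\le\gamma Q$.

For the second claim, start with $P=\emptyset$. While $X\not\subseteq U_P$, add an element of $X\setminus U_P$ to $P$. This element is new because $P\subseteq U_P$, and it decreases $d(P)$ by a factor of more than $Q$. After $\gamma$ steps we would have $P\in\F$ and thus $1\le d(P)<2^L/Q^\gamma<1$. So the process stops earlier, at a set $P\in\F$ with $X\subseteq U_P$.
\end{proof}

\paragraph*{Predicting a Solution}
Let $k\le n$, and let $r\ge32$ be a power of two with
\begin{equation}\label{eq:ratio}
r^3(L_k+1)\le k.
\end{equation}
We will reduce the size bound from $k$ to $k':=\lfloor16k/r\rfloor$. To this end we hash the items into $M$ buckets and take samples of $s$ buckets, where
\[
\ell:=\lceil\log(4k^2)\rceil,\qquad M:=2^\ell,\qquad s:=M/r^2.
\]
Note that $s$ is a positive integer.

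Let $\Hash$ be a pairwise independent family of $n^{O(1)}$ maps $h\colon E\to\{0,1\}^\ell$ with uniform values. For instance, take all affine maps of a binary field with $2^{\max\{\ell,\lceil\log n\rceil\}}$ elements, truncated to $\ell$ bits. For fixed $h$, bucket $v\in\{0,1\}^\ell$ holds the items $E_v:=h^{-1}(v)$.

The samples come from a weak design~\cite{RRV}. Let $D:=\lceil2\ell/\log r\rceil$. For $\sigma,\sigma'\in[D]^\ell$, let $\operatorname{agr}(\sigma,\sigma')$ be the number of positions in which they agree.

\begin{lemma}[\Rightscissors]\label{lem:design}
In time $2^{\ell D}k^{O(1)}$ and space $k^{O(1)}$, one can compute $\sigma_1,\dots,\sigma_s\in[D]^\ell$ with $\sum_{i<j}2^{\operatorname{agr}(\sigma_i,\sigma_j)}\le M/r$ for all $j\in[s]$.
\end{lemma}

A \emph{seed} is a matrix $y\in\{0,1\}^{\ell\times D}$. It determines $s$ buckets and a sample of items:
\[
v_j(y):=\big(y_{1,\sigma_j(1)},\dots,y_{\ell,\sigma_j(\ell)}\big),\qquad
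T(h,y):=\bigcup_{j\in[s]}E_{v_j(y)}.
\]
Suppose that for all $h$ and $y$ we are given a family $\F(h,y)$ of at most $2^{L_k}$ subsets of $T(h,y)$. For $R\subseteq E$, we define the \emph{guess} $g_j(h,y,R)\subseteq E_{v_j(y)}$ as follows.
\begin{enumerate}
\item If $v_j(y)=v_i(y)$ for some $i<j$, the guess is $R\cap E_{v_j(y)}$.
\item Otherwise, the \emph{voters} are the members of $\F(h,y)$ that agree with $R$ on $E_{v_i(y)}$ for all $i<j$. The guess consists of the items of $E_{v_j(y)}$ that belong to more than half of the voters. It is empty if there are no voters.
\end{enumerate}
In both cases the guess depends on $R$ only through the buckets $v_1(y),\dots,v_{j-1}(y)$.

To obtain a guess for an arbitrary bucket $v$, overwrite the $\ell$ entries of $y$ that $v_j$ reads by the bits of $v$. Call the resulting seed $y^{j,v}$, so that $v_j(y^{j,v})=v$. All of these guesses together look only at the buckets and items
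\[
V(y,j):=\{v_i(y^{j,v})\mid i<j,\ v\in\{0,1\}^\ell\},\qquad P(h,y,j):=h^{-1}(V(y,j)).
\]
As $v$ varies, $v_i(y^{j,v})$ takes $2^{\operatorname{agr}(\sigma_i,\sigma_j)}$ values. Lemma~\ref{lem:design} therefore gives
\begin{equation}\label{eq:few}
|V(y,j)|\le M/r.
\end{equation}
Finally, the \emph{prediction} $H(h,y,j,R)$ is the union, over $v\in\{0,1\}^\ell$, of those guesses $g_j(h,y^{j,v},R)$ that contain at most one item.

\begin{lemma}\label{lem:predict}
Let $X\subseteq E$ with $|X|\le k$. Assume that $X\cap T(h,y)\in\F(h,y)$ whenever $|X\cap T(h,y)|\le k'$. Then there are $h$, $y$ and $j$ such that $R:=X\cap P(h,y,j)$ satisfies
\[
|R|\le k'\qquad\text{and}\qquad|X\sd H(h,y,j,R)|\le k'.
\]
\end{lemma}
\begin{proof}
\emph{Mistakes on one sample.} Fix $h$ and $y$, and let $Z:=|X\cap T(h,y)|$. Call $j\in[s]$ a \emph{mistake} if $g_j(h,y,X)\ne X\cap E_{v_j(y)}$. A repeated bucket is never a mistake.

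Consider a mistake with at least one voter. Some item of the bucket is guessed wrongly, so at most half of the voters agree with $X$ on that item. Only these can vote later. Hence there are at most $L_k+1$ mistakes of this kind.

A mistake without voters is the first occurrence of a bucket that meets $X$, so there are at most $Z$ of them. There are none if $Z\le k'$, because then $X\cap T(h,y)$ is always a voter. Moreover, $Z>k'$ implies $Z>16k/r$. In either case, the total number of mistakes is at most
\[
L_k+1+\frac{r}{16k}\,Z^2 .
\]

\emph{Averaging over $h$.} Keep $y$ fixed and choose $h\in\Hash$ uniformly. Then $Z$ is a sum of at most $k$ pairwise independent indicators, each with mean at most $s/M=1/r^2$. Since $k\ge r^2$,
\[
\Ex[Z^2]\le k/r^2+k^2/r^4\le 2k^2/r^4.
\]
By \eqref{eq:ratio}, the expected number of mistakes is at most $k/r^3+k/(8r^3)\le2k/r^3$.

\emph{From one sample to all buckets.} Choose $h$, $y$ and $j$ independently and uniformly. Call a bucket $v$ \emph{wrong} if $g_j(h,y^{j,v},X)\ne X\cap E_v$. For fixed $j$ and independent uniform $y$ and $v$, the seed $y^{j,v}$ is uniform. A uniform bucket is therefore wrong with probability at most $2k/(r^3s)$. The expected number of wrong buckets is at most $M\cdot2k/(r^3s)=2k/r$.

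The set $V(y,j)$ does not depend on $h$, so \eqref{eq:few} gives $\Ex|R|\le k/r$. By Markov's inequality, each of the events ``more than $8k/r$ buckets are wrong'' and ``$|R|>4k/r$'' has probability at most $1/4$. Furthermore, $h$ fails to be injective on $X$ with probability at most $\binom k2/M\le1/8$. Fix $h$, $y$ and $j$ that avoid all three events. Then $|R|\le k'$.

The sets $R$ and $X$ agree on all buckets in $V(y,j)$. Thus $g_j(h,y^{j,v},R)=g_j(h,y^{j,v},X)$ for every $v$. Both $X$ and the prediction have at most one item in each bucket. If a bucket is not wrong, its guess has at most one item and enters the prediction, so the two sets agree there. Hence they differ in at most $2\cdot8k/r$ items, and therefore in at most $k'$.
\end{proof}

\subsection{Solving the Small Sub-Problems}\label{sec:small}

We first turn Lemma~\ref{lem:container} into an algorithm for hereditary sets. The dimension of the vectors enters only through the size of the box.

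\begin{lemma}\label{lem:find}
Let $B$ be a given integer box, and let $L$ be an integer with $|B|\le2^L$ and $n\le2^L$. There is an algorithm that, given $b$, returns $\bot$ or a set with sum $b$. If a hereditary set $X$ with $a(X)=b$ fits $B$, it returns $X$. It uses time $2^{O(L\log\log\log n)}\polyI$ and space $(|I|+L)^{O(1)}$.
\end{lemma}

\begin{algorithm}[t]
\caption{$\find(U,\alpha,\beta,b)$}\label{alg:find}
\textbf{Input:} Powers of two $\alpha\le\beta\le L$, a set $U\subseteq E$ with $|U|\le2\alpha\cdot2^{L/\alpha}$, a RHS $b$\\
\textbf{Output:} A subset of $U$ with sum $b$, or $\bot$
\begin{algorithmic}[1]
\If{$\beta\le2\alpha$}
\State \Return the cheapest $Y\subseteq U$ with $|Y|\le\beta$ and $a(Y)=b$, or $\bot$ if there is none
\EndIf
\State $t\gets\log(\beta/\alpha)$, \ $\gamma\gets\alpha\cdot2^{\lceil t/2\rceil}$
\State Let $\F$ denote the outputs of size at most $\gamma$ of $\find(U,\alpha,\gamma,b')$, $b'\in B$ \Comment{not stored}
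\ForAll{$P\in\F$}
\State Compute $U_P$ from \eqref{eq:container} by one further pass through $\F$
\State Take the output of $\find(U_P,\gamma,\beta,b)$ as a candidate, unless it is $\bot$
\EndFor
\State \Return the cheapest candidate, or $\bot$ if there is none
\end{algorithmic}
\end{algorithm}

\begin{proof}
Round $L$ up to a power of two and consider Algorithm~\ref{alg:find}. By Lemma~\ref{lem:container}, each recursive call meets the size condition on its input.

\emph{Correctness.} We claim that $\find(U,\alpha,\beta,a(X))=X$ for every hereditary $X\subseteq U$ that fits $B$ and has $|X|\le\beta$. We use induction on $\beta/\alpha$. The base case holds because $X$ is the cheapest set with its sum. Otherwise, by induction, $\F$ contains all subsets of $X$ of size at most $\gamma$. Lemma~\ref{lem:container} gives a $P\in\F$ with $X\subseteq U_P$. By induction, the call for this $P$ returns $X$, and no candidate is cheaper.

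Let $\alpha_0$ be the largest power of two that is at most $L/\log n$. Then $n\le2^{L/\alpha_0}$, so we may call $\find(E,\alpha_0,L,b)$. The claim applies to this call, since $|X|\le L$ by Lemma~\ref{lem:support}.

\emph{Running time.} In the base case we enumerate at most
\[
\big(\mathrm e\cdot2\alpha2^{L/\alpha}/(2\alpha)\big)^{2\alpha}=\mathrm e^{2\alpha}2^{2L}\le2^{5L}
\]
sets. Every other call makes at most $3\cdot2^{2L}$ recursive calls, with polynomial work for each. In these calls $t$ drops to at most $\lceil t/2\rceil$. Initially $t=\log(L/\alpha_0)\le1+\log\log n$, so the depth is $O(\log\log\log n)$.

\emph{Space.} Different vectors $b'$ give different members of $\F$, so a loop over $B$ lists $\F$ without repetition. Each level stores a constant number of item sets and vectors, and $n+1$ counters.
\end{proof}

Color coding~\cite{AYZ} makes a small optimum hereditary.

\begin{lemma}\label{lem:base}
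For $1\le k\le n$ with $k<2^{40}\lambda$, there is a $k$-solver that uses polynomial space and time $2^{O((\lambda+\log n)\log\log\log n)}\polyI$.
\end{lemma}
\begin{proof}
Enumerate the maps $\chi\colon E\to[k]$ of (F2). For each of them, append the $\chi(e)$-th unit vector of $\Z^k$ to $a_e$. Apply Lemma~\ref{lem:find} with $B=B_k\times\{0,1\}^k$ to each RHS $(b,z)$ with $z\in\{0,1\}^k$, and return the cheapest output. Since $k=O(\lambda)$ and $L_k=O(\lambda)$, we can take $L=O(\lambda+\log n)$. There are $2^{O(L)}$ pairs $(\chi,z)$, so the resource bounds follow.

Suppose that $X=\opt(E,b)$ has at most $k$ items, and let $\chi$ be injective on $X$. Then $X$ fits $B$. Let $Y\subseteq X$, and let $Y'\subseteq E$ have the same extended sum. Then $Y'$ has the same colors as $Y$ and is therefore disjoint from $X\setminus Y$. So $(X\setminus Y)\cup Y'$ has sum $b$, which implies $c(Y)\le c(Y')$. Thus $X$ is hereditary for the extended vectors, and one of the calls returns it.
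\end{proof}

\subsection{Solving the Binary ILP}\label{sec:binary}

Algorithm~\ref{alg:solve} applies Lemma~\ref{lem:predict} recursively. Throughout the recursion, $m$, $\Delta$, $n$ and $|I|$ refer to the initial instance. All later instances arise from it by deleting items, flipping, and changing the RHS.

\begin{algorithm}[t]
\caption{$\solve(k,E,b)$}\label{alg:solve}
\textbf{Input:} An instance $(E,b)$ of the item problem and a bound $k\le n$\\
\textbf{Output:} A subset of $E$ with sum $b$, or $\bot$
\begin{algorithmic}[1]
\If{$k<2^{40}\lambda$}
\State \Return the output of Lemma~\ref{lem:base}
\EndIf
\State $r\gets$ the largest power of two that is at most $(k/\lambda)^{1/4}$, \ $k'\gets\lfloor16k/r\rfloor$
\State Compute $\sigma_1,\dots,\sigma_s$ by Lemma~\ref{lem:design}
\State Let $\F(h,y)$ denote the sets returned by $\solve(k',T(h,y),b'')$, $b''\in B_{k'}$ \Comment{not stored}
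\ForAll{$h\in\Hash$, $y\in\{0,1\}^{\ell\times D}$, $j\in[s]$ and $b'\in B_{k'}$}
\State $R\gets\solve(k',P(h,y,j),b')$ \Comment{small part}
\If{$R\ne\bot$}
\State $H\gets H(h,y,j,R)$, using one pass through $\F(h,y^{j,v})$ for each bucket $v$
\State $Y\gets$ the output of $\solve$ with bound $k'$ on the instance flipped at $H$
\State Take $Y\sd H$ as a candidate, unless $Y=\bot$
\EndIf
\EndFor
\State \Return the cheapest candidate, or $\bot$ if there is none
\end{algorithmic}
\end{algorithm}

\begin{lemma}[\Rightscissors]\label{lem:main}
On instances with $n\ge2$ items and for $1\le k\le n$, Algorithm~\ref{alg:solve} is a $k$-solver. It uses polynomial space and time
\[
k^{O(m)}\cdot\big(n(m\Delta)^m\big)^{O(\log\log n)}\polyI .
\]
\end{lemma}
\begin{proof}[Proof Idea]
By Lemma~\ref{lem:exchange}, the families $\F(h,y)$ satisfy the assumption of Lemma~\ref{lem:predict}. Some iteration therefore predicts the optimum up to $k'$ items, and the call on the flipped instance corrects these. Write $K=k/\lambda$. One level makes $2^{O(m\log K+\lambda+\log n)}$ calls and replaces $K$ by at most $K^{7/8}$. There are $O(\log\log n)$ levels, and the terms $m\log K$ are bounded by a geometric series.
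\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bin}]
Regard the columns as items and make the costs generic. Compute an optimal vertex of the LP relaxation for these costs. If there is none, the ILP is infeasible. Otherwise round the vertex down and flip the instance at the resulting set. If the ILP is feasible, then by (F1) the unique optimum $X$ of the flipped instance has at most $k_{\mathrm{prox}}$ items.

Among items with equal vectors, $X$ uses the cheapest ones. We therefore keep only the $k_{\mathrm{prox}}$ cheapest items for each vector. This leaves
\[
n'\le\min\{n,\ k_{\mathrm{prox}}(2\Delta+1)^m\}
\]
items. The case $n'<2$ is trivial. Otherwise apply Lemma~\ref{lem:main} with $k=\min\{k_{\mathrm{prox}},n'\}$. It returns $X$ if the ILP is feasible, and $\bot$ otherwise.

We have $k^{O(m)}\le(m\Delta)^{O(m^2)}$ and $n'\le(m\Delta)^{O(m)}$. Also, $\log\log n'=O(\log m+\log\log\min\{n,\Delta\})$. Together these give the stated running time.
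\end{proof}

\subsection{Allowing Larger Variable Domains}\label{sec:domains}

We now return to the parity decomposition of~\cite{JKPT}. Repeatedly removing the odd part of a vector and halving the rest expresses it through the doubled columns $A_j,2A_j,4A_j,\dots$, each used at most once. We treat these doubled columns as items. For variables with upper bounds, this gives the following.

\begin{lemma}[\Rightscissors]\label{lem:bounded}
For $u\in\Z^n_{\ge0}$ given in binary, $\min\{c^Tx\mid Ax=b,\ 0\le x\le u,\ x\in\Z^n\}$ can be solved in polynomial space and time $(m\Delta)^{O(m^2\log(m\log\Delta))}\polyI$.
\end{lemma}

Without upper bounds, the parts removed in the first $O(\log(m\Delta))$ halvings together form a hereditary set, and only $O(m)$ coordinates survive these halvings. We can therefore apply Lemma~\ref{lem:find} directly.

\begin{proof}[Proof of Theorem~\ref{thm:unb}]
\emph{Preprocessing.} Test by linear programming whether some $z\ge0$ has $Az=0$ and $c^Tz<0$. If so, the ILP is infeasible or unbounded, and we decide which by solving it with $c=0$. From now on, the objective is bounded below for every feasible RHS. Keep only a cheapest copy of each column, so that $n\le(2\Delta+1)^m$.

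Order the non-negative integer vectors $x$ lexicographically by $(c^Tx,x_1,\dots,x_n)$. Suppose that the ILP is feasible, and let $x^*$ be its first solution in this order. The order is invariant under translation. Hence every integer vector $x$ with $0\le x\le x^*$ is the first solution for the RHS $Ax$. In particular, these vectors have distinct images under $A$.

\emph{Large coordinates.} Let $q$ be the power of two with $4m\Delta\le q<8m\Delta$. As in~\cite{JOS}, fewer than $2m$ coordinates of $x^*$ are at least $q$. Indeed, $2m$ such coordinates would give $(q+1)^{2m}$ vectors below $x^*$ with at most $(4mq\Delta+1)^m\le(q^2+1)^m<(q+1)^{2m}$ images. Define $\tilde x\le x^*$ by
\[
\tilde x_j:=\begin{cases}x^*_j,&\text{if }x^*_j<q,\\ q+(x^*_j\bmod q),&\text{otherwise.}\end{cases}
\]

\emph{The item instance.} For $j\in[n]$ and $0\le i\le\log q$, create an item $(j,i)$ with vector $2^iA_j$ and cost $2^i\big((2q)^nc_j+(2q)^{n-j}\big)$. Binary expansion is a bijection between item sets and vectors $x\in\{0,\dots,2q-1\}^n$. The set for $x$ has sum $Ax$ and cost
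\[
(2q)^nc^Tx+\sum_{j}(2q)^{n-j}x_j .
\]
These costs are generic and induce the order above. So the set $X$ for $\tilde x$ is hereditary. The item vectors are bounded by $q\Delta$, and Lemma~\ref{lem:support} gives $|X|\le\Gamma:=\lceil2m\log(6mq\Delta)\rceil$. Thus $X$ fits the box
\[
B:=\{-\Gamma q\Delta,\dots,\Gamma q\Delta\}^m,\qquad|B|=(m\Delta)^{O(m)}.
\]

\emph{Combining the solutions.} For each $b'\in B$, run Lemma~\ref{lem:find} and read its output, unless it is $\bot$, as a vector $x$. If fewer than $2m$ coordinates of $x$ are at least $q$, fix all other variables to their values in $x$. Solve the original ILP in the remaining variables by (F3). Return the best solution found, or report infeasibility if there is none. For $b'=A\tilde x$ we obtain $x=\tilde x$, and $x^*$ is feasible for the restricted ILP. The result is therefore optimal.

\emph{Running time.} The number $n'$ of items is at most $(2\Delta+1)^m(1+\log q)$, so $\log n'=O(m\log\Delta)$. We can take $L=O(m\log(m\Delta))$. Each use of Lemma~\ref{lem:find} then costs $(m\Delta)^{O(m\log\log(m\log\Delta))}\polyI$, and each use of (F3) costs $(2m)^{O(m)}\polyI$. This proves (i). For (ii), replace Lemma~\ref{lem:find} by Lemma~\ref{lem:unary} below, which also returns $X$ for $b'=A\tilde x$.
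\end{proof}

\begin{lemma}[\Rightscissors]\label{lem:unary}
In the item instance above, the cheapest set with at most $\Gamma$ items and a given sum $b'$ can be found, if it exists, in polynomial space and time $(m\Delta)^{O(m)}(1+\|c\|_\infty)^{O(1)}\polyI$.
\end{lemma}

\section{Applying the Algorithm}\label{sec:app}

We define the problems of Corollaries~\ref{cor:knap} and~\ref{cor:cover} here. Their reductions to ILPs are in Appendix~\ref{app:app}.

\paragraph*{Knapsack}
We are given $n$ item types with weights $w_j\in[w]$ and profits $p_j\in\Z_{\ge0}$, and a capacity $W\in\Z_{\ge0}$. The goal is to maximize $\sum_jp_jx_j$ subject to $\sum_jw_jx_j\le W$. In \textsc{0-1 Knapsack}, each $x_j$ is $0$ or $1$. In \textsc{Bounded Knapsack}, it is an integer between $0$ and a given bound $u_j$. In \textsc{Unbounded Knapsack}, it is any non-negative integer. All numbers are encoded in binary.

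\paragraph*{Weighted Set Multicover}
We are given sets $S_1,\dots,S_n\subseteq[m]$ with integer costs in binary, and a demand $d_i\in\Z_{\ge0}$ for each $i\in[m]$. The goal is a cheapest selection of sets, each taken at most once, that covers every element $i$ at least $d_i$ times.

\section{Conclusion}

Binary ILPs can be solved in polynomial space and time $(m\Delta)^{O(m^2+m\log\log\Delta)}\polyI$, which answers the question of Rohwedder and W\k{e}grzycki on binary variables. For the three knapsack variants, and for ILPs without upper bounds, the factor that polynomial space costs in the exponent is reduced to its logarithm. It disappears for ILPs without upper bounds when the costs are given in unary.

Two questions remain. The first is whether knapsack with arbitrary profits has a pseudo-polynomial algorithm in polynomial space. Each level of our recursions enumerates a new RHS, and the number of levels still grows, though slowly. The second is whether the exponent linear in $m$ of~\cite{CMZ1,CMZ2} can be approached in polynomial space. In our analysis, the term $m^2$ comes only from the factor $k^{O(m)}$ in Lemma~\ref{lem:main}.

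\begin{thebibliography}{99}

\bibitem{Canon}
After ETH: Canonical sparsification for set packing and covering. arXiv:2612.10660, 2026.

\bibitem{AYZ}
N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. \emph{Journal of the ACM}, 42(4):844--856, 1995.

\bibitem{Bellman}
R.~Bellman. \emph{Dynamic Programming}. Princeton University Press, 1957.

\bibitem{Bringmann}
K.~Bringmann. A near-linear pseudopolynomial time algorithm for subset sum. In \emph{SODA}, 2017.

\bibitem{CMZ1}
L.~Chen, Y.~Mao, and G.~Zhang. Bounded integer programming in almost $N^{2d}$ time. arXiv:2610.25955, 2026.

\bibitem{CMZ2}
L.~Chen, Y.~Mao, and G.~Zhang. Bounded integer programming via min-plus convolution. arXiv:2611.24386, 2026.

\bibitem{CMZ3}
L.~Chen, Y.~Mao, and G.~Zhang. Refuting the Set Cover Conjecture via decision sparsification. arXiv:2612.05587, 2026.

\bibitem{DMZ}
M.~Deng, X.~Mao, and Z.~Zhong. On problems related to unbounded SubsetSum: A unified combinatorial approach. In \emph{SODA}, 2023.

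\bibitem{ES}
F.~Eisenbrand and G.~Shmonin. Carath\'eodory bounds for integer cones. \emph{Operations Research Letters}, 34(5):564--568, 2006.

\bibitem{EW}
F.~Eisenbrand and R.~Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. \emph{ACM Transactions on Algorithms}, 16(1):5:1--5:14, 2020.

\bibitem{FT}
A.~Frank and \'E.~Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. \emph{Combinatorica}, 7(1):49--65, 1987.

\bibitem{JKPT}
K.~Jansen, K.~Kahler, L.~Pirotton, and M.~Tutas. New algorithm for combinatorial $n$-folds and applications. arXiv preprint, first version September 2024.

\bibitem{JOS}
K.~Jansen, F.~Ohnesorge, and B.~Schumacher. Canonical truncation for mixed-integer and combinatorial $n$-fold optimization. arXiv:2611.16820, 2026.

\bibitem{JR}
K.~Jansen and L.~Rohwedder. On integer programming, discrepancy, and convolution. \emph{Mathematics of Operations Research}, 48(3):1481--1495, 2023.

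\bibitem{JVW}
C.~Jin, N.~Vyas, and R.~Williams. Fast low-space algorithms for subset sum. In \emph{SODA}, 2021.

\bibitem{Kane}
D.~M. Kane. Unary subset-sum is in logspace. arXiv:1012.1336, 2010.

\bibitem{Kannan}
R.~Kannan. Minkowski's convex body theorem and integer programming. \emph{Mathematics of Operations Research}, 12(3):415--440, 1987.

\bibitem{KW}
D.~J. Kleitman and K.~J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Mathematics}, 41(2):167--172, 1982.

\bibitem{KKN}
T.~Koana, S.~Kumabe, and J.~Nederlof. Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.

\bibitem{Littlestone}
N.~Littlestone. Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm. \emph{Machine Learning}, 2(4):285--318, 1988.

\bibitem{LN}
D.~Lokshtanov and J.~Nederlof. Saving space by algebraization. In \emph{STOC}, 2010.

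\bibitem{NW}
N.~Nisan and A.~Wigderson. Hardness vs randomness. \emph{Journal of Computer and System Sciences}, 49(2):149--167, 1994.

\bibitem{Papa}
C.~H. Papadimitriou. On the complexity of integer programming. \emph{Journal of the ACM}, 28(4):765--768, 1981.

\bibitem{RRV}
R.~Raz, O.~Reingold, and S.~Vadhan. Extracting all the randomness and reducing the error in Trevisan's extractors. \emph{Journal of Computer and System Sciences}, 65(1):97--128, 2002.

\bibitem{RW}
L.~Rohwedder and K.~W\k{e}grzycki. Space-efficient algorithm for integer programming with few constraints. In \emph{IPCO}, 2025. arXiv:2409.03681.

\bibitem{Savitch}
W.~J. Savitch. Relationships between nondeterministic and deterministic tape complexities. \emph{Journal of Computer and System Sciences}, 4(2):177--192, 1970.

\bibitem{SS}
J.~P. Schmidt and A.~Siegel. The spatial complexity of oblivious $k$-probe hash functions. \emph{SIAM Journal on Computing}, 19(5):775--786, 1990.

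\bibitem{TZ}
A.~Ta-Shma and D.~Zuckerman. Extractor codes. \emph{IEEE Transactions on Information Theory}, 50(12):3015--3025, 2004.

\bibitem{Trevisan}
L.~Trevisan. Extractors and pseudorandom generators. \emph{Journal of the ACM}, 48(4):860--879, 2001.

\end{thebibliography}

\appendix

\section{Algorithm -- Omitted Details}

\begin{proof}[Proof of Lemma~\ref{lem:design}]
Suppose that $\sigma_1,\dots,\sigma_{j-1}$ have been chosen. For a uniform $\sigma\in[D]^\ell$ and each $i<j$,
\[
\Ex\big[2^{\operatorname{agr}(\sigma_i,\sigma)}\big]=(1+1/D)^\ell\le\mathrm e^{\ell/D}\le\mathrm e^{(\log r)/2}\le r.
\]
Hence some $\sigma$ has $\sum_{i<j}2^{\operatorname{agr}(\sigma_i,\sigma)}\le sr=M/r$. We find it by trying all $D^\ell\le2^{\ell D}$ strings. Since $s\le M<8k^2$, the chosen strings occupy $k^{O(1)}$ bits.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
\emph{Parameters.} Consider a call with $K:=k/\lambda\ge2^{40}$. Since $2m\Delta\ge4$, we have $\log(2m\Delta)\le m\Delta$ and thus $\lambda\le m^2\Delta$. It follows that $2k\Delta+1\le3K\lambda\Delta\le K(2m\Delta)^2$, so
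\begin{equation}\label{eq:Lk}
L_k\le m\log K+2\lambda .
\end{equation}
In particular, $L_k+1\le\lambda(\log K+3)\le\lambda K^{1/4}$. Together with $r\le K^{1/4}$, this proves \eqref{eq:ratio}. Also $r>K^{1/4}/2$, which gives $r\ge32$, $\log r\ge(\log K)/5$ and
\begin{equation}\label{eq:shrink}
1\le k'\le32K^{3/4}\lambda\le K^{7/8}\lambda .
\end{equation}

\emph{Correctness.} We use induction on $k$. The base case is Lemma~\ref{lem:base}. In the recursive case, every candidate has sum $b$ by the definition of flipping.

Suppose that $X=\opt(E,b)$ has at most $k$ items. Each family $\F(h,y)$ has at most $|B_{k'}|\le2^{L_k}$ members. Let $T\subseteq E$ satisfy $|X\cap T|\le k'$. Then $a(X\cap T)\in B_{k'}$, and Lemma~\ref{lem:exchange} and the induction hypothesis give
\begin{equation}\label{eq:part}
\solve(k',T,a(X\cap T))=X\cap T .
\end{equation}
For $T=T(h,y)$, this is the assumption of Lemma~\ref{lem:predict}. Let $h$, $y$ and $j$ be given by that lemma, and consider the iteration with $b'=a(X\cap P(h,y,j))$. By \eqref{eq:part} for $T=P(h,y,j)$, this iteration computes $R=X\cap P(h,y,j)$. Its prediction $H$ therefore satisfies $|X\sd H|\le k'$. The set $X\sd H$ is the optimum of the flipped instance, so by induction it is returned as $Y$. Hence $X=Y\sd H$ is a candidate, and it is the cheapest one.

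\emph{Running time.} The loop has at most $|\Hash|\cdot2^{\ell D}\cdot s\cdot2^{L_k}$ iterations, and each makes at most $2+M\cdot2^{L_k}$ recursive calls. The quantities $|\Hash|$, $s$ and $M$ are polynomial in $n$. Since $\ell=O(\log K+\log\lambda)$,
\[
\ell D\le\ell+\frac{2\ell^2}{\log r}=O(\log K+\log^2\lambda)=O(\log K+\lambda).
\]
By \eqref{eq:Lk}, one call thus makes $2^{O(m\log K+\lambda+\log n)}$ recursive calls. Its own work, including Lemma~\ref{lem:design}, is bounded by this quantity times $\polyI$.

All calls at the same depth use the same bound $k$. By \eqref{eq:shrink}, $\log K$ shrinks by a factor of $7/8$ or better from one depth to the next. So there are $O(\log\log n)$ depths above the base case, and their values of $\log K$ sum to at most $8\log k$, where $k$ is the initial bound. Multiplying the numbers of calls over all depths gives
\[
2^{O(m\log k+(\lambda+\log n)\log\log n)} .
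\]
The time for the base case in Lemma~\ref{lem:base} changes only the hidden constant and contributes a factor $\polyI$. As $2^\lambda=(2m\Delta)^m$, this is the claimed bound.

\emph{Space.} A call stores its instance, the design, the loop variables, the sets $R$ and $H$, and the best candidate so far. To compute one guess, it runs through $B_{k'}$ and regenerates the members of the family one at a time. It keeps one counter for the voters and one for each item of the bucket. Different vectors $b''$ give different sets, so no voter is counted twice. Item vectors and costs change only in sign. Each RHS either lies in $B_{k'}$ or differs from that of the calling instance by at most $n\Delta$ per entry. Every level therefore uses polynomial space, and so does the whole recursion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bounded}]
Write $k=k_{\mathrm{prox}}$. If the LP relaxation is infeasible, we are done. Otherwise let $x^0$ be an optimal vertex rounded down. Substitute $x=x^0+z^+-z^-$ with integer variables
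\[
0\le z^+_j\le\min\{k,u_j-x^0_j\},\qquad0\le z^-_j\le\min\{k,x^0_j\}.
\]
Every such choice satisfies $0\le x\le u$. By (F1), a feasible ILP has an optimal solution with $\|z^+\|_1+\|z^-\|_1\le k$.

Delete the new variables whose upper bound is zero. Among new variables with the same column, moving a unit to a cheaper one with spare capacity preserves feasibility and does not increase the cost. It therefore suffices to keep $k$ cheapest variables for each column.

Consider a remaining variable with upper bound $\bar u\le k$, and let $p$ be maximal with $2^p-1\le\bar u$. Replace the variable by items whose vectors and costs are its column and cost multiplied by $1,2,\dots,2^{p-1}$ and $\bar u-2^p+1$. The subset sums of these multipliers are exactly $0,\dots,\bar u$.

The number $n'$ of items is at most $\min\{2n,\,k(2\Delta+1)^m\}\cdot(\log k+2)$. Thus it is polynomial in $|I|$ and at most $(m\Delta)^{O(m)}$. The item vectors are bounded by $k\Delta=(m\Delta)^{O(m)}$. Unless $n'<2$, make the costs generic and apply Lemma~\ref{lem:main} with size bound $n'$. The running time is
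\[
(n')^{O(m)}\big(n'(mk\Delta)^m\big)^{O(\log\log n')}\polyI\le(m\Delta)^{O(m^2\log(m\log\Delta))}\polyI .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unary}]
Let $C=\|c\|_\infty$, and call $2^ic_j$ the \emph{plain cost} of item $(j,i)$. We first show how to test whether a given collection of items has a subset with exactly $g\le\Gamma$ items, sum $b'$ and plain cost $z$.

Give item $(j,i)$ the following $m+2$ digits: the entries of $2^iA_j$, each increased by $q\Delta$; the number $2^ic_j+qC$; and a most significant digit $1$. Read them as one integer in mixed radix, with base $2\Gamma q\Delta+1$ for the first $m$ digits and base $2\Gamma qC+1$ for the next. The target has the digits $b'_1+gq\Delta,\dots,b'_m+gq\Delta$, then $z+gqC$, then $g$. If one of the first $m+1$ target digits is out of range, the answer is no.

A subset that reaches the target has at most $g\le\Gamma$ items, because of the most significant digit. Hence no carries occur, and the subset has the required size, sum and plain cost. The converse is immediate. The target is at most $(m\Delta)^{O(m)}(1+C)$. After discarding numbers above the target, we decide the question by (F4).

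Trying all $g\le\Gamma$ and $|z|\le\Gamma qC$ gives the minimum plain cost $z^*$. Call a set \emph{good} if it has at most $\Gamma$ items, sum $b'$ and plain cost $z^*$. We need the good set that minimizes the sum of the tie-breaking terms $2^i(2q)^{n-j}$. These terms are distinct powers of two. Go through the items in decreasing order of their terms, and delete an item whenever a good set remains without it. An item that is kept belongs to every remaining good set. So the items left at the end form a good set. It is the cheapest one, because each term exceeds the sum of all smaller terms.
\end{proof}

\section{Applications -- Omitted Details}\label{app:app}

\subsection{Knapsack}

\begin{proof}[Proof of Corollary~\ref{cor:knap}]
If all available copies fit together, taking them all is optimal. Otherwise consider an optimal packing to which no further copy can be added. It exists because profits are non-negative and weights are positive. Its weight lies in $\{W-w+1,\dots,W\}$. For each of these $w$ values $b$, minimize $-\sum_jp_jx_j$ subject to $\sum_jw_jx_j=b$, and keep the best solution. These ILPs have $m=1$ and $\Delta=w$. The three bounds follow from Theorem~\ref{thm:bin}, Lemma~\ref{lem:bounded} and Theorem~\ref{thm:unb}(i), respectively.
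\end{proof}

\subsection{Weighted Set Multicover}

\begin{proof}[Proof of Corollary~\ref{cor:cover}]
Use a binary variable $x_j$ for each set. No element is covered more than $n$ times, so $n$ binary slack variables $z_{i,1},\dots,z_{i,n}$ of cost zero suffice for each element $i$. The constraints are
\[
\sum_{j:\,i\in S_j}x_j-\sum_{t=1}^nz_{i,t}=d_i\qquad\text{for all }i\in[m].
\]
This is an instance of \eqref{eq:bin} of polynomial size with entries in $\{-1,0,1\}$. Theorem~\ref{thm:bin} with $\Delta=2$ solves it in polynomial space and time $(2m)^{O(m^2)}\polyI$.
\end{proof}

\end{document}
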